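\documentclass[11pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\setenumerate{label=$(\roman*)$}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand\thetheoremintro{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand\Pl[1][n]{\mathrm{Pl}_{#1}}
\newcommand\Pm[1][n]{\mathrm{Pl}^{\mathrm{mod}}_{#1}}
\newcommand\He{\mathcal{H}}
\newcommand\F{\mathbb{F}}
\newcommand\tomega{\widetilde{\omega}}
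\newcommand\reg{\mathrm{reg}_e}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\hl{\widehat{\lambda}}
\newcommand\Omegaplot{2/pi*(\x*rad(asin(\x/2))+sqrt(abs(4-\x*\x)))}
\DeclareMathOperator\lad{lad}
\DeclareMathOperator\Ch{Ch}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\df{def}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}

\title{A threshold shape for composition factors\\ under the modular Plancherel measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rostam found the limit shape of one distinguished composition factor of a Plancherel-random Specht module. We study all the composition factors, weighted by dimension, and prove that in every quantum characteristic $e$ they stay away from his curve. For $e=2$ they dominate a new explicit curve, which over the complex numbers is the exact threshold for exponentially small probability. We deduce that the constant $2$ in the Logan--Shepp bound for the first row becomes $2.2939\ldots$
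\end{abstract}

\section{Introduction}

The irreducible complex representations of the symmetric group $\mathfrak S_n$ are labelled by the \textbf{partitions} $\lambda$ of $n$. The one labelled by $\lambda$, of dimension $f^\lambda$, fills a proportion $\Pl(\lambda)\coloneqq(f^\lambda)^2/n!$ of the regular representation. This is the \textbf{Plancherel measure}. Logan--Shepp~\cite{LS} and Vershik--Kerov~\cite{VK77} showed that it concentrates on diagrams whose rescaled rim $\tomega_\lambda$ is close to a curve $\Omega$. Their argument is a large deviation estimate, and it shows that $\Pl(\lambda_1\leq c\sqrt n)$ is exponentially small in $n$ when $c<2$. This is one half of the solution of Ulam's problem. The other half, namely that $\lambda_1$ is rarely much larger than $2\sqrt n$, needs a separate idea~\cite{VK77}. The book of Romik~\cite{Romik} gives an account of both.

\medskip
Now take a field of characteristic $p$. More generally, let $\He_n$ be the Iwahori--Hecke algebra of $\mathfrak S_n$ over a field $\F$, with quantum characteristic $e\geq2$; the group algebra is a special case with $e=p$. The simple modules $D^\mu$ are labelled by the \textbf{$\boldsymbol e$-regular} partitions. The Specht module $S^\lambda$ still has dimension $f^\lambda$, but it is usually reducible. No formula is known in positive characteristic for the decomposition numbers $d_{\lambda\mu}\coloneqq[S^\lambda:D^\mu]$, nor for $\dim D^\mu$.

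One composition factor of $S^\lambda$ is always known. By a theorem of James~\cite{James}, the least dominant label that occurs is the \textbf{regularisation} $\reg(\lambda)$, and it occurs once. Rostam~\cite{Rostam} proved that under $\Pl$ the partition $\reg(\lambda)$ has an explicit limit shape $\Omega_e$, and that its first row is still asymptotic to $2\sqrt n$.

\medskip
This leaves open what a typical composition factor looks like. To make the question precise, we draw $\lambda$ from $\Pl$ and then a composition factor of $S^\lambda$ with probability proportional to its dimension:
\[
\Pm(\lambda,\mu)\coloneqq\frac{f^\lambda\,d_{\lambda\mu}\dim D^\mu}{n!}.
\]
If $P^\mu$ is the projective cover of $D^\mu$, the law of $\mu$ is $\Pm(\mu)=\dim D^\mu\dim P^\mu/n!$, the proportion of the regular module filled by $D^\mu$. We call it the \textbf{modular Plancherel measure}. For finite groups it is the stationary law of the tensor product Markov chains of Benkart--Diaconis--Liebeck--Tiep~\cite{BDLT}. The block of $\mu$ is the block of $\lambda$, whose law was studied in~\cite{RostamCore}. On the shape of $\mu$ for fixed $e$, the only earlier information we know of is that it dominates $\Omega_e$, by the theorems of James and Rostam.

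\bigskip
Our first result (Theorem~\ref{theorem:away}) is that $\Omega_e$ is never the answer. We say that an event has \emph{overwhelming probability} if, for some $c>0$ and all large $n$, it fails with probability at most $\exp(-cn)$.

\begin{theoremintro}\label{intro:away}
Let $e\geq2$ and let $\F$ be any field. There exists $\eta>0$ such that, with overwhelming probability under $\Pm$:
\[
\|\tomega_\mu-\Omega_e\|_\infty\geq\eta\qquad\text{and}\qquad d_{\lambda\mu}\geq\exp(\eta n).
\]
\end{theoremintro}

Our main result identifies the curve that takes the place of $\Omega_e$ when $e=2$. A diagram is determined by the compositional inverse $K$ of its Cauchy transform (see \S\ref{subsection:cumulants}); for $\Omega$ this is $z+z^{-1}$. We will see that there is a diagram $\Omega_*$ for which it is:
\begin{equation}\label{equation:Kstar}
K_*(z)\coloneqq\Bigl(z+\frac1z\Bigr)\Bigl(1+\frac2\pi\arctan z\Bigr)-\frac2\pi.
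\end{equation}
It is drawn in Figure~\ref{figure:shapes}. Write the region between $|\cdot|$ and $\Omega_*$ as $\{(x-y,x+y):y\geq0,\ 0\leq x\leq r_*(y)\}$, so that $r_*(y)$ is the length of the row of index $y$, and put $S_*(y)\coloneqq\int_0^yr_*$. The following is Theorem~\ref{theorem:threshold}.

\begin{theoremintro}\label{intro:threshold}
Let $e=2$ and $\varepsilon>0$.
\begin{enumerate}
\item Over any field, in particular for $\mathfrak S_n$ in characteristic $2$, we have with overwhelming probability:
\[
\mu_1+\dots+\mu_k\geq n\bigl(S_*(k/\sqrt n)-\varepsilon\bigr),\qquad\text{for all }k.
\]
\item If $\F$ has characteristic $0$ then $\Pm\bigl(\|\tomega_\mu-\Omega_*\|_\infty\leq\varepsilon\bigr)=\exp(-o(n))$.
\end{enumerate}
\end{theoremintro}

Thus in characteristic $0$, among the shapes whose probability is not exponentially small, $\Omega_*$ is the minimum for the dominance order. We obtain a modular form of the Logan--Shepp bound, together with an upper bound of the right order (Corollary~\ref{corollary:first_row}). Let $\psi_0=4.4934\ldots$ be the least positive solution of $\tan\psi=\psi$ and put:
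\[
c_*\coloneqq\frac2\pi\Bigl(\sqrt{1+\psi_0^2}-1\Bigr)=2.2939\ldots
\]

\begin{corollaryintro}\label{intro:first_row}
Let $e=2$.
\begin{enumerate}
\item Over any field, $\Pm(\mu_1\leq c\sqrt n)$ is exponentially small in $n$ if $c<c_*$.
\item In characteristic $0$, this probability is $\exp(-o(n))$ if $c>c_*$, and it tends to $1$ if $c>4$.
\end{enumerate}
\end{corollaryintro}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=2.2]
\draw (-2.4,2.4)--(0,0)--(2.4,2.4);
\draw[red,thick,domain=-1.99:1.99,smooth] plot (\x,{\Omegaplot});
\draw[green!60!black,thick,domain=0:1.99,smooth] plot ({2*\x-\Omegaplot},{\Omegaplot});
\draw[blue,thick] (-1.273,1.273)--(-0.637,1.273);
\draw[blue,thick] plot[smooth] coordinates {(-0.637,1.273) (-0.316,1.280) (0.165,1.329) (0.623,1.424) (1.267,1.648) (1.963,2.032) (2.294,2.294)};
\end{tikzpicture}
\end{center}
\caption{The shapes $\Omega$ (in red), $\Omega_2$ (in green) and $\Omega_*$ (in blue), with the first row on the right}
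\label{figure:shapes}
\end{figure}

We do not prove that $\Omega_*$ is the limit shape of $\mu$. Theorem~\ref{intro:threshold} is the large deviation half of such a statement, and the matching upper bound remains open. Nor do we claim that $\Omega_*$ is optimal over a field of characteristic $2$, or give an explicit curve for $e\geq3$.

\medskip
The starting point of the proof of Theorem~\ref{intro:threshold} is that $\Omega$ is a limit of \emph{separated} partitions, whose Specht modules were decomposed by James--Mathas~\cite{JM} and Bessenrodt--Bowman--Sutton~\cite{BBS}. Characters at elements of odd order then force the typical factor to have the same even free cumulants as $\Omega$, and this determines $\Omega_*$. Separated partitions are very rare under $\Pl$, so to transfer the conclusion we need concentration at the exponential scale. We get it by first perturbing the dimension into a function that can be tilted in both directions.

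The paper is organised as follows. Section~\ref{section:background} collects the facts that we use. In Section~\ref{section:away} we prove Theorem~\ref{intro:away}. In Section~\ref{section:shape} we characterise $\Omega_*$ by its free cumulants. Section~\ref{section:variables} gives the asymptotics of Schur functions needed for the tilting, and Section~\ref{section:separating} treats separated partitions. Theorem~\ref{intro:threshold} and Corollary~\ref{intro:first_row} are proved in Section~\ref{section:threshold}, where we also show that $d_{\lambda\mu}\leq5^n$ for $e=2$ in characteristic $0$.

\section{Background}\label{section:background}

We gather the representation theory in \S\ref{subsection:decomposition}, the known limit shapes in \S\ref{subsection:limit} and the character formulas in \S\ref{subsection:cumulants}. For symmetric functions we follow Macdonald~\cite{Macdonald}. We write $\Lambda$ for their algebra over $\mathbb R$ and $g^\perp$ for the adjoint of multiplication by $g$.

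\subsection{Decomposition numbers}\label{subsection:decomposition}

Let $q\in\F^\times$ be the parameter of $\He_n$, so that $e$ is minimal with $1+q+\dots+q^{e-1}=0$. A partition is $e$-regular if it has fewer than $e$ parts of each positive size. For partitions of possibly different sizes, we write $\nu\preceq\mu$ if $\nu_1+\dots+\nu_k\leq\mu_1+\dots+\mu_k$ for all $k$. The following facts are standard, see Mathas~\cite{Mathas}.

The modules $D^\mu$ are absolutely simple. We have $d_{\mu\mu}=1$, and $d_{\lambda\mu}\neq0$ implies that $\lambda\preceq\mu$ and that $\lambda$ and $\mu$ have the same $e$-core. The map $s_\lambda\mapsto[S^\lambda]$, from $\Lambda$ onto the sum of the real Grothendieck groups, commutes with induction and restriction. A composition factor of a module induced from $D^\nu\boxtimes M$ thus occurs in some $S^\kappa$ with $\kappa\supseteq\nu$, so that:
\begin{equation}\label{equation:induction}
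[\mathrm{Ind}(D^\nu\boxtimes M):D^\mu]\neq0\implies\nu\preceq\mu.
\end{equation}

The \emph{character} of $P^\mu$ is $\sum_\lambda d_{\lambda\mu}s_\lambda$. We say that an element of $\Lambda$ is \emph{projective} if it is a sum of such characters. Projective elements are stable under products. They are also stable under the operators $\mathsf F_i^{(k)}$ and $\mathsf E_i^{(k)}$ that add and remove $k$ nodes of residue $i$ in all possible ways, the residue of $(a,b)$ being $b-a$ modulo $e$.

When $e=2$, the kernel of $s_\lambda\mapsto[S^\lambda]$ is the ideal $I\coloneqq(p_2,p_4,\dots)$, whatever the field. Indeed, the trivial and sign modules coincide, so the kernel contains $I$, and there are as many $2$-regular partitions of $n$ as partitions into odd parts.

Let $\nu\subseteq\lambda$ have sizes $n-j$ and $n$. Then $s_\lambda$ occurs in $s_\nu s_\xi$ for some partition $\xi$ of $j$, and $f^\xi\leq\sqrt{j!}$. Moreover $f^{\lambda/\nu}f^\nu\leq f^\lambda$ and $f^{\lambda/\nu}f^\lambda\leq f^\nu n!/(n-j)!$. We obtain:
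\begin{equation}\label{equation:inclusion}
\frac{f^\lambda}{\sqrt{n!}}\leq\binom nj^{1/2}\frac{f^\nu}{\sqrt{(n-j)!}}
\qquad\text{and}\qquad
f^{\lambda/\nu}\leq\sqrt{\frac{n!}{(n-j)!}}.
\end{equation}
We will often use that $n$ has only $\exp(O(\sqrt n))$ partitions.

\subsection{Limit shapes}\label{subsection:limit}

For $A>0$, let $\mathcal C_A$ be the set of $1$-Lipschitz maps $\omega:\mathbb R\to\mathbb R$ with $\omega(s)=|s|$ for $|s|\geq A$. It is compact for the uniform norm, and its elements are called \emph{diagrams}. The rim $\omega_\lambda$ of a partition is the diagram obtained by drawing the node $(a,b)$ as a square of area $2$ with top vertex $(b-a,a+b)$. The first row is on the right, so our curves are the mirror images of those in~\cite{Rostam}.

Given a scale $t>0$, we put $\omega_{\lambda,t}(s)\coloneqq\omega_\lambda(ts)/t$, and $\tomega_\lambda\coloneqq\omega_{\lambda,\sqrt n}$ if $|\lambda|=n$. We say that $\lambda$ is \emph{$A$-balanced} if $\lambda_1,\lambda'_1\leq At$. Partitions $\lambda$ depending on $t$ \emph{converge} to $\omega$ if $\omega_{\lambda,t}\to\omega$ uniformly as $t\to+\infty$.

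\begin{theorem}[\cite{LS,VK77,VK85}]\label{theorem:LSVK}
Let $\Omega\in\mathcal C_2$ be given by $\Omega(s)=\frac2\pi\bigl(s\arcsin\frac s2+\sqrt{4-s^2}\bigr)$ for $|s|\leq2$. Under $\Pl$, for any $\varepsilon>0$ we have $\|\tomega_\lambda-\Omega\|_\infty\leq\varepsilon$ with overwhelming probability. Moreover, $\lambda_1/\sqrt n$ and $\lambda'_1/\sqrt n$ tend to $2$ in probability.
\end{theorem}

\begin{theorem}[\cite{Rostam}]\label{theorem:Rostam}
There is a diagram $\Omega_e$ such that, in probability under $\Pl$, the rim $\tomega_{\reg(\lambda)}$ tends uniformly to $\Omega_e$, and the first row and column of $\reg(\lambda)$, divided by $\sqrt n$, tend to $2$ and $\frac{2e}\pi\sin\frac\pi e$.
\end{theorem}

\subsection{Free cumulants and characters}\label{subsection:cumulants}

For $\omega\in\mathcal C_A$ let $\varrho\coloneqq(1-\omega')/2$, which takes values in $[0,1]$. By Kerov~\cite{Kerov}, the function:
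\begin{equation}\label{equation:G}
G(u)\coloneqq\frac1{u+A}\exp\int_{-A}^{+\infty}\frac{\varrho(s)}{u-s}\,ds
\end{equation}
is the Cauchy transform of a centred probability measure on $[-A,A]$. The formula does not change if $-A$ is replaced by any point to the left of which $\varrho=1$. On the upper half-plane $\mathbb H$, the function $-\frac1\pi\arg G$ is the Poisson integral of $\varrho$. The \emph{free cumulants} $R_k(\omega)$ are defined by expanding the inverse of $G$ near $u=\infty$:
\[
K(z)=\frac1z+\sum_{k\geq1}R_{k+1}(\omega)z^k.
\]
They are continuous on $\mathcal C_A$ and they determine $\omega$. Reflecting $\omega$ multiplies $R_k$ by $(-1)^k$. We have $R_2(\omega_{\lambda,t})=|\lambda|/t^2$, and $R_k(\Omega)=0$ for $k\geq3$.

For $w\in\mathfrak S_k$ and $|\lambda|=n$, put $\Ch_w(\lambda)\coloneqq n(n-1)\cdots(n-k+1)\chi^\lambda(w)/f^\lambda$, which is zero if $k>n$. For $\sigma,\tau\in\mathfrak S_k$, let $N^\lambda(\sigma,\tau)$ be the number of ways to assign a column to each cycle of $\sigma$ and a row to each cycle of $\tau$ so that any two cycles that meet give a node of $\lambda$. Write $c(\sigma)$ for the number of cycles.

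\begin{theorem}[F\'eray--\'Sniady~\cite{FS}, Biane~\cite{Biane98}]\label{theorem:characters}
We have:
\[
\Ch_w(\lambda)=\sum_{\sigma\tau=w}\sgn(\sigma)N^\lambda(\sigma,\tau).
\]
If $w$ is a $k$-cycle, the terms with $c(\sigma)+c(\tau)=k+1$ add up to $R_{k+1}(\omega_\lambda)=t^{k+1}R_{k+1}(\omega_{\lambda,t})$. For a fixed $w$ with cycle lengths $k_1,\dots,k_r$ we have, uniformly in $A$-balanced $\lambda$:
\begin{equation}\label{equation:Biane}
t^{-k-r}\Ch_w(\lambda)=\prod_{i=1}^rR_{k_i+1}(\omega_{\lambda,t})+o(1).
\end{equation}
\end{theorem}

The first formula is stated in~\cite{FS} for $k\leq n$. Its proof reduces the sum to injective maps $\{1,\dots,k\}\to\lambda$, so it also holds for $k>n$.

\section{Moving away from the regularisation}\label{section:away}

In this section $e\geq2$ and $\F$ are arbitrary. We show that all simple modules are exponentially smaller than a typical Specht module, and that labels near $\Omega_e$ cannot make up for this by their multiplicity. Let $b_m$ be the largest dimension of a simple $\He_m$-module.

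\begin{lemma}\label{lemma:bm}
There is $c_0>0$ such that $b_m\leq\exp(-c_0m)\sqrt{m!}$ for all large $m$.
\end{lemma}

\begin{proof}
Where the rim of an $e$-regular partition $\mu$ is strictly above $|\cdot|$, it has no $e$ consecutive descending steps. Its mean slope on a long interval is thus at least $-1+2/e-o(1)$. The slope of $\Omega$ tends to $-1$ at $-2$, so $\|\tomega_\mu-\Omega\|_\infty$ is bounded below for large $m$. By Theorem~\ref{theorem:LSVK}, $(f^\mu)^2/m!$ is exponentially small, and $\dim D^\mu\leq f^\mu$.
\end{proof}

The next lemma will allow us to disregard a few very long rows.

\begin{lemma}\label{lemma:multiplicity}
Let $D$ be a simple $\He_n$-module and let $\Pi$ be a projective $\He_m$-module, with $m\leq n$. If $\Hom_{\He_m}(\Pi,D)\neq0$ then $\dim D\leq\binom nmb_m\dim\Hom_{\He_m}(\Pi,D)$.
\end{lemma}

\begin{proof}
We may assume that $\Pi=\He_m\iota$ for an idempotent $\iota$, so that the space of homomorphisms is $\iota D$. The subspace $\He_m\iota D$ is a module over the parabolic subalgebra $\He_m\otimes\He_{n-m}$. As an $\He_{n-m}$-module it is a quotient of a sum of copies of $\iota D$. Hence it has a simple submodule $D'\boxtimes D''$ with $\dim D''\leq\dim\iota D$. By Frobenius reciprocity, $D$ is a quotient of the module induced from $D'\boxtimes D''$.
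\end{proof}

The \emph{ladder number} of the node $(a,b)$ is $\lad(a,b)\coloneqq a+(e-1)(b-1)$. The nodes of ladder number $l$ have residue $1-l$. Regularisation moves each node to the top of its ladder, and a partition is $e$-regular exactly when no node can move. We write $\lad(\lambda)$ for the sum of the ladder numbers of the nodes of $\lambda$.

Let $\nu$ be $e$-regular, with $k_l$ nodes on ladder $l$. By Lascoux--Leclerc--Thibon~\cite{LLT} (see also~\cite[Chapter~6]{Mathas}), the projective element:
\[
a_\nu\coloneqq\cdots\mathsf F_{-2}^{(k_3)}\mathsf F_{-1}^{(k_2)}\mathsf F_0^{(k_1)}\cdot1
\]
is $s_\nu$ plus Schur functions of less dominant partitions. It is thus the character of a projective module $\Pi^\nu$ that has $P^\nu$ as a summand.

\begin{lemma}\label{lemma:ladders}
Assume that $\nu$ lies in the first $L$ ladders and that $s_\kappa$ occurs in $a_\nu$. Then $V\coloneqq\lad(\nu)-\lad(\kappa)$ is non-negative and $\langle a_\nu,s_\kappa\rangle\leq\exp\bigl(3\sqrt{LV}\bigr)$.
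\end{lemma}

\begin{proof}
The coefficient counts the fillings $\mathfrak t$ of $\kappa$ with $k_l$ entries equal to $l$ that increase strictly along rows and columns and satisfy $\mathfrak t\equiv\lad$ modulo $e$. By the congruence, $\mathfrak t$ increases by at least $e-1$ at each step along a row. Hence $\mathfrak t-\lad$ is non-negative and weakly increasing along rows and columns, and its sum is $V$. In particular $\kappa$ has at most $L$ rows. Each row of $\mathfrak t-\lad$, read backwards, is a partition. For any $y>0$ the number of fillings is thus at most:
\[
\exp(yV)\prod_{j\geq1}\bigl(1-\exp(-jy)\bigr)^{-L}\leq\exp\Bigl(yV+\frac{\pi^2L}{6y}\Bigr).
\]
It remains to optimise in $y$.
\end{proof}

\begin{theorem}\label{theorem:away}
There is $\eta>0$ such that $\|\tomega_\mu-\Omega_e\|_\infty\geq\eta$ and $d_{\lambda\mu}\geq\exp(\eta n)$ with overwhelming probability under $\Pm$.
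\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:bm} we have $\Pm(\lambda,\mu)\leq d_{\lambda\mu}\exp(-c_0n)$, which gives the second assertion for any $\eta<c_0$.

For the first one, take $t=\sqrt n$. By Theorems~\ref{theorem:LSVK} and~\ref{theorem:Rostam} we can choose a partition $\lambda^0$ of $n$ such that $\lambda^0$ and $\mu^0\coloneqq\reg(\lambda^0)$ are $3$-balanced and converge to $\Omega$ and $\Omega_e$. Both lie in the first $L\coloneqq\lfloor3e\sqrt n\rfloor$ ladders, and $\lad(\lambda^0)=\lad(\mu^0)$.

By Theorem~\ref{theorem:LSVK}, it suffices to bound the mass of the pairs $(\lambda,\mu)$ whose rims are within $\eta$ of $\Omega$ and $\Omega_e$. For such a pair and large $n$, comparing areas gives:
\[
|\lambda^0\setminus\lambda|\leq4\eta n,\qquad|\mu\setminus\mu^0|=|\mu^0\setminus\mu|\leq4\eta n.
\]
Let $\nu$ be the part of $\mu$ in the first $L$ ladders. It is $e$-regular, of size $m\geq(1-4\eta)n$, and $\lad(\nu)\leq\lad(\mu^0)+4\eta nL$. Any $\kappa\subseteq\lambda$ of size $m$ has $\lad(\kappa)\geq\lad(\lambda^0)-8\eta nL$. By Lemma~\ref{lemma:ladders} we get $\langle a_\nu,s_\kappa\rangle\leq\exp(32e\sqrt\eta\,n)$.

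The module $\Pi^\mu$ is a summand of the module induced from $\Pi^\nu$, so $\Hom_{\He_m}(\Pi^\nu,D^\mu)\neq0$. Fix $\lambda$ and $\nu$ and sum over the partitions $\mu$ that give $\nu$. By Lemma~\ref{lemma:multiplicity}, then Lemma~\ref{lemma:bm} and~\eqref{equation:inclusion}:
\begin{align*}
\sum_\mu d_{\lambda\mu}\dim D^\mu
&\leq\binom nmb_m\dim\Hom_{\He_m}(\Pi^\nu,S^\lambda)
=\binom nmb_m\sum_\kappa f^{\lambda/\kappa}\langle a_\nu,s_\kappa\rangle\\
&\leq\binom nm\sqrt{n!}\,\exp\bigl(-c_0m+32e\sqrt\eta\,n+O(\sqrt n)\bigr).
\end{align*}
We multiply by $f^\lambda/n!\leq1/\sqrt{n!}$ and sum over $\lambda$ and $\nu$. For small $\eta$ the total is at most $\exp(-c_0n/2)$.
\end{proof}

\section{The shape \texorpdfstring{$\Omega_*$}{Omega*}}\label{section:shape}

From now on $e=2$. The aim of this section is to solve the following problem on diagrams. Put $\ell\coloneqq4/\pi=\Omega(0)$.

\begin{definition}
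A diagram $\omega$ is \emph{admissible} if:
\begin{itemize}
\item $\omega(s)=-s$ for $s\leq-\ell$, and $\omega$ is non-decreasing on $[-\ell,+\infty)$,
\item $R_2(\omega)=1$ and $R_{2k}(\omega)=0$ for all $k\geq2$.
\end{itemize}
\end{definition}

The first condition holds for any limit of $2$-regular partitions with $(\ell+o(1))t$ rows. We will prove in Proposition~\ref{proposition:existence} that an admissible diagram exists.

\begin{proposition}\label{proposition:uniqueness}
An admissible diagram satisfies $K=K_*$. In particular, there is at most one.
\end{proposition}

\begin{proof}
We have $\varrho=1$ on $(-\infty,-\ell)$ and $\varrho\leq\frac12$ on $(-\ell,+\infty)$. Let $U$ be the quadrant $\{\re z<0,\ \im z<0\}$.

We first show that $G$ takes each value of $U$ exactly once on $\mathbb H$. The Poisson integral $\vartheta\coloneqq-\frac1\pi\arg G$ satisfies:
\[
\frac{\arg(u+\ell)}\pi\leq\vartheta(u)\leq\frac12+\frac{\arg(u+\ell)}{2\pi}.
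\]
Thus if $G(u)$ stays in a closed subsector of $U$, then $u$ stays in a closed subsector of $\mathbb H$ with vertex $-\ell$. As $u\to-\ell$ with $\arg(u+\ell)$ bounded away from $0$, formula~\eqref{equation:G} with $A=\ell$ gives $\log|G(u)|\geq\frac12\log\frac1{|u+\ell|}-O(1)$, so that $|G(u)|\to+\infty$. Since $G(u)\to0$ at infinity, the holomorphic map $G:G^{-1}(U)\cap\mathbb H\to U$ is proper. Small values on the bisector of $U$ are taken only near infinity, where $G$ is injective, so its degree is one.

Hence $K$ extends to a holomorphic map $U\to\mathbb H$. Moreover $G$ maps $(-\infty,-\ell)$ onto $(-\infty,0)$ with negative derivative, so $K$ extends by reflection to the left half-plane. The function $T(v)\coloneqq-\ell-K(-\sqrt v)$ is then holomorphic off $(-\infty,0]$, positive on $(0,+\infty)$ with limit $0$, and has negative imaginary part on $\mathbb H$. It is therefore a Stieltjes function: there is a positive measure $\tau$ on $[0,+\infty)$ with:
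\[
T(v)=\int\frac{d\tau(r)}{v+r}.
\]

We now determine $\tau$ on $[0,1)$. Near $0$, the function $K(z)-z-z^{-1}$ is even with real coefficients, so that:
\begin{equation}\label{equation:imK}
\im K(-iy)=\frac1y-y
\end{equation}
for small $y>0$. Suppose that $K$ extends holomorphically across $-iy$ for all $y\in(0,y_1)$, with $y_1<1$. Then~\eqref{equation:imK} holds on $(0,y_1)$ by analyticity. As $y\to y_1$, the point $K(-iy)$ thus stays in a compact subset of $\mathbb H$. Let $u_1$ be a limit point, so that $G(u_1)=-iy_1$. We have $G'(u_1)\neq0$, for otherwise the points of $U$ near $-iy_1$ would have two preimages. The local inverse of $G$ then extends $K$ across $-iy_1$. We conclude that~\eqref{equation:imK} holds on $(0,1)$. By Stieltjes inversion, $\tau$ has density $\frac1\pi(r^{-1/2}-r^{1/2})$ on $(0,1)$. It has no atom at $0$, since $T(v)\sim v^{-1/2}$.

Integrating this density, we find for $x>0$:
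\[
-\ell-K(-x)=\frac2\pi\Bigl[\Bigl(x+\frac1x\Bigr)\arctan\frac1x-1\Bigr]+\int_{[1,+\infty)}\frac{d\tau(r)}{x^2+r}.
\]
As $x\to0$, the left-hand side is $\frac1x-\ell+O(x)$ and the first term on the right is $\frac1x-\frac4\pi+O(x)$. Since $\ell=4/\pi$, the measure $\tau$ vanishes on $[1,+\infty)$. What remains is $K(-x)=K_*(-x)$.
\end{proof}

\begin{lemma}\label{lemma:edge}
If $\omega$ is admissible then $\sup\{s:\omega(s)\neq|s|\}=c_*$.
\end{lemma}

\begin{proof}
Put $z=-\cot(\psi/2)$ with $\psi\in(\pi,2\pi)$. Then $z$ runs over $(0,+\infty)$ and $K_*(z)=-\frac2\pi(1+\psi/\sin\psi)$. The only critical point is at $\psi=\psi_0$, where $K_*$ reaches its minimum $c_*$. To the right of the supremum, $G$ is analytic and positive, so $s=K_*(G(s))\geq c_*$. Conversely, the inverse of the decreasing branch of $K_*$ continues $G$ to a neighbourhood of $(c_*,+\infty)$, with positive values on this interval. Hence $\varrho=0$ there.
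\end{proof}

\section{Adding variables}\label{section:variables}

We now introduce a family of deformations of the dimension that are defined on the Grothendieck group. For $g\in\Lambda$, $t>0$ and a list $\bx=(x_1,\dots,x_M)$ of non-negative numbers, let $g(t;\bx)$ be the value of $g$ at:
\[
p_1=t+2\sum_jx_j,\qquad p_k=2\sum_jx_j^k\quad(k\geq3\text{ odd}),\qquad p_k=0\quad(k\text{ even}).
\]
This value is zero for $g\in I$. We write $g(t)$ if the list is empty and $g[\bx]$ if $t=0$. We have:
\begin{equation}\label{equation:branching}
s_\lambda(t)=\frac{t^{|\lambda|}f^\lambda}{|\lambda|!},\qquad
\frac{(p_w^\perp s_\lambda)(t)}{s_\lambda(t)}=t^{-k}\Ch_w(\lambda),\qquad
s_\lambda(t;\bx)=\sum_\nu s_{\lambda/\nu}[\bx]\,s_\nu(t),
\end{equation}
where $p_w$ is the power sum attached to the cycle type of $w\in\mathfrak S_k$. The number $s_{\lambda/\nu}[\bx]$ counts the ways to go from $\lambda$ to $\nu$ by removing one horizontal and one vertical strip for each $j$, with weight $x_j$ per node. The order of the $2M$ removals can be fixed at will.

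For a diagram $\omega$ we define:
\[
F_\omega(x)\coloneqq\sum_{k\geq1}R_{k+1}(\omega)\frac{x^k}k,\qquad\Phi_\omega(x)\coloneqq F_\omega(x)-F_\omega(-x).
\]
The second condition of admissibility says that $\Phi_\omega(x)=2x$. We write $F_\lambda$ and $\Phi_\lambda$ when $\omega=\omega_{\lambda,t}$. The next two lemmas are of the same kind as the small rank asymptotics of Guionnet--Ma\"ida~\cite{GM} and Gorin--Panova~\cite{GP}. We prove the uniform versions that we need.

\begin{lemma}\label{lemma:one_variable}
There is $x_0\in(0,\frac18]$ such that $(\omega,x)\mapsto F_\omega(x)$ is continuous on $\mathcal C_{10}\times[-x_0,x_0]$ and:
\[
\sum_{k\geq0}x^k\frac{(h_k^\perp s_\lambda)(t)}{s_\lambda(t)}=\exp\bigl(tF_\lambda(x)+o(t)\bigr),
\]
uniformly in $10$-balanced $\lambda$ and $x\in[0,x_0]$.
\end{lemma}

\begin{proof}
The left-hand side is a polynomial $H(x)$ of degree at most $J\coloneqq\lfloor10t\rfloor$. We have $h_k=\frac1{k!}\sum_wp_w$, and the weight $\sgn(\sigma)N^\lambda(\sigma,\tau)$ is multiplicative over the orbits of $\langle\sigma,\tau\rangle$. By Theorem~\ref{theorem:characters} and the exponential formula, $H(x)=\exp\sum_{k\geq1}g_kx^k$ as formal series, with:
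\[
g_k\coloneqq\frac{t^{-k}}{k!}\sum_{\substack{\sigma,\tau\in\mathfrak S_k\\\text{transitive}}}\sgn(\sigma)N^\lambda(\sigma,\tau).
\]

A transitive pair is a connected bipartite ribbon graph with $k$ labelled edges. Suppose that it has $k+1-j$ vertices, where $0\leq j<k$. Choose a spanning tree and walk around it, starting at the edge $1$ on the side of $\sigma$. The graph is determined by three data: for each of the $2k$ half-edges met, whether it leaves along a new tree edge, returns along an old one or is outside the tree; the pairing of the $2j$ half-edges outside the tree; and the labels. There are thus at most $9^k(2k)^jk!$ such pairs, and each has $N^\lambda\leq(10t)^{k+1-j}$. With $B\coloneqq1800$ we get:
\[
|g_k|\leq10t\cdot90^k\sum_{j<k}\Bigl(\frac{2k}{10t}\Bigr)^j\leq tB^k,\qquad\text{for all }k\leq J.
\]
If $j=0$ then $\sigma\tau$ is one of the $(k-1)!$ cycles of length $k$, so these terms add up to $\frac tkR_{k+1}(\omega_{\lambda,t})$. For fixed $k$ the other terms are $O(1)$. By density, the count for $j=0$ also gives $|R_{k+1}|\leq kB^k$ on $\mathcal C_{10}$. This proves the continuity for $|x|\leq\frac1{2B}$, and shows that $g(x)\coloneqq\sum_{k\leq J}g_kx^k$ equals $tF_\lambda(x)+o(t)$ uniformly on that disc.

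Now $H$ is the Taylor polynomial of degree $J$ of $\exp g$, and $|g|\leq t$ on the disc. Take $x_0\coloneqq\exp(-3)/(2B)$. For $|x|\leq x_0$, Cauchy's inequalities give $|H-\exp g|\leq2\exp(t-30t)$, whereas $|\exp g|\geq\exp(-t)$. The result follows.
\end{proof}

\begin{lemma}\label{lemma:many_variables}
There is a function $\varpi$, tending to $0$ at $0$, with the following property. Let $\eta>0$ and let $t$ be large in terms of $\eta$. If $\lambda$ is $10$-balanced, $x\in[0,x_0]$ and $\bx$ is a list of at most $\eta t$ numbers in $[0,x_0]$, then:
\[
\left|\frac1t\log\frac{s_\lambda(t;\bx,x)}{s_\lambda(t;\bx)}-\Phi_\lambda(x)\right|\leq\varpi(\eta).
\]
\end{lemma}

\begin{proof}
Remove the horizontal strip attached to $x$ after those attached to $\bx$. By~\eqref{equation:branching}, this multiplies $s_\lambda(t;\bx)$ by a weighted average of the left-hand sides of Lemma~\ref{lemma:one_variable}, over partitions $\nu$ obtained from $\lambda$ by removing at most $2\eta t$ strips. A strip has at most one node on each diagonal, so $\|\omega_{\nu,t}-\omega_{\lambda,t}\|_\infty\leq4\eta$. By uniform continuity of $F$, the logarithm of this average, divided by $t$, is uniformly close to $F_\lambda(x)$. The vertical strip is treated in the same way after conjugating the partitions, which replaces $F_\lambda(x)$ by $-F_\lambda(-x)$.
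\end{proof}

\section{Separating partitions}\label{section:separating}

Let $\delta_m\coloneqq(m,m-1,\dots,1)$. Let $\alpha$ and $\beta$ be partitions with at most $m$ parts in total. We denote by $\delta_m(\alpha,\beta)$ the partition obtained from $\delta_m$ by adding $2\alpha_i$ nodes to row $i$ and $2\beta_i$ nodes to column $i$, for all $i$. Such a partition is called \emph{separated}. The next result is due to James--Mathas~\cite{JM} for large $m$.

\begin{theorem}[{\cite[Theorem A]{BBS}}]\label{theorem:BBS}
If $\F$ has characteristic $0$ then the modules $S^{\delta_m+2\gamma}$, for $\gamma$ with at most $m$ parts, are simple, and $[S^{\delta_m(\alpha,\beta)}]=\sum_\gamma c_{\alpha\beta}^\gamma[S^{\delta_m+2\gamma}]$, where $c_{\alpha\beta}^\gamma$ are the Littlewood--Richardson coefficients.
\end{theorem}

In terms of symmetric functions, this gives a relation that does not involve the field:
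\begin{equation}\label{equation:separated}
s_{\delta_m(\alpha,\beta)}\equiv\sum_\gamma c_{\alpha\beta}^\gamma\,s_{\delta_m+2\gamma}\pmod I.
\end{equation}
The partitions $\delta_m+2\gamma$ are $2$-regular and have exactly $m$ rows.

\subsection{Approximation}

\begin{lemma}\label{lemma:separation}
Let $\lambda$ be $4$-balanced and converge to an even diagram $\omega$ that is non-decreasing on $[0,+\infty)$. There are separated partitions $\hl=\delta_m(\alpha,\beta)\supseteq\lambda$ converging to $\omega$ such that:
\begin{enumerate}
\item $m/t\to\omega(0)$, and all the partitions in~\eqref{equation:separated} are $10$-balanced for large $t$,
\item $s_{\hl/\lambda}[\bx_0]\geq\exp(-o(t^2))$, for a list $\bx_0$ made of $o(t)$ copies of $x_0$,
\item $s_{\hl}(t)=s_\lambda(t)\exp(o(t^2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the side of the Durfee square of $\lambda$ and put $m\coloneqq2r=\omega_\lambda(0)$. For $i\leq r$, let $\alpha_i\geq0$ be minimal such that $m+2\alpha_i\geq\lambda_j+j$ for all $j\in\{i,\dots,r\}$. Define $\beta$ likewise from $\lambda'$. Row $i\leq r$ of $\hl$ has length $m+1-i+2\alpha_i\geq\lambda_i$, and the same holds for columns. Both partitions lie in the union of the first $r$ rows and the first $r$ columns, so $\lambda\subseteq\hl$.

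We have $\lambda_j+j=\omega_\lambda(\lambda_j-j)$. Since $\omega$ is non-decreasing on $[0,+\infty)$, we get $m+2\alpha_i\leq\lambda_i+i+o(t)\leq(4+o(1))t$ uniformly in $i\leq r$, and similarly for $\beta$. As $\gamma_1\leq\alpha_1+\beta_1$ in~\eqref{equation:separated}, this proves $(i)$. It also shows that the first $r$ rows and columns have grown by at most $N=o(t)$. Hence $\hl$ is obtained from $\lambda$ by adding $N$ vertical and $N$ horizontal strips, of total size $j=o(t^2)$. With $N$ copies of $x_0$ we get $s_{\hl/\lambda}[\bx_0]\geq x_0^j$, which is $(ii)$.

By~\eqref{equation:inclusion} we have $s_{\hl}(t)\leq s_\lambda(t)\,t^j/\sqrt{j!}\leq s_\lambda(t)\exp(o(t^2))$. Conversely, Lemma~\ref{lemma:many_variables} gives $s_{\hl}(t)\exp(o(t^2))=s_{\hl}(t;\bx_0)\geq s_{\hl/\lambda}[\bx_0]s_\lambda(t)$.
\end{proof}

\subsection{Composition factors}

\begin{proposition}\label{proposition:existence}
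There is an admissible diagram $\Omega_*$. If moreover $\F$ has characteristic $0$ and $c>c_*$, there are $10$-balanced partitions $\mu$ converging to $\Omega_*$ with $\mu_1\leq ct$ and $\Pm[|\mu|](\mu)=\exp(-o(t^2))$.
\end{proposition}

\begin{proof}
By Theorem~\ref{theorem:LSVK}, there are $4$-balanced partitions $\lambda$ of $\lfloor t^2\rfloor$ that converge to $\Omega$ and have Plancherel measure $\exp(-O(t))$. Let $\hl=\delta_m(\alpha,\beta)$ be given by Lemma~\ref{lemma:separation}. By $(iii)$, its Plancherel measure is $\exp(-o(t^2))$.

Give the partition $\mu=\delta_m+2\gamma$ the weight $\mathsf p_\gamma\coloneqq c_{\alpha\beta}^\gamma f^\mu/f^{\hl}$. By~\eqref{equation:separated}, these weights sum to $1$ and the mean of $\Ch_w(\mu)$ is $\Ch_w(\hl)$ for any $w$ of odd order. Take for $w$ a product of two disjoint $k$-cycles, with $k\geq3$ odd. By~\eqref{equation:Biane}, the mean of $R_{k+1}(\omega_{\mu,t})^2$ tends to $R_{k+1}(\Omega)^2=0$. Besides, $R_2(\omega_{\mu,t})\to1$ and $m/t\to\ell$. Any limit in law of $\omega_{\mu,t}$ in the compact set $\mathcal C_{10}$ is thus carried by admissible diagrams. Hence $\Omega_*$ exists, and by Proposition~\ref{proposition:uniqueness} we have $\omega_{\mu,t}\to\Omega_*$ in probability.

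We can therefore choose $\gamma$ so that $\mu$ converges to $\Omega_*$ and $\mathsf p_\gamma\geq\exp(-O(t))$. In characteristic $0$, Theorem~\ref{theorem:BBS} gives:
\[
\Pm[|\mu|](\hl,\mu)=\frac{c_{\alpha\beta}^\gamma f^{\hl}f^\mu}{|\mu|!}=\exp(-o(t^2)).
\]

It remains to shorten the first rows. Let $\gamma_i^-\coloneqq\min\bigl(\gamma_i,\lfloor(ct-m)/2\rfloor\bigr)$ and $\xi\coloneqq\gamma-\gamma^-$. If $\xi_i>0$, the point $(\mu_i-i,\mu_i+i)$ of the rim has height more than $ct$. By Lemma~\ref{lemma:edge} we have $\Omega_*(s)=|s|$ wherever $\Omega_*(s)>c_*$, so $\min(i,\mu_i)=o(t)$. As $\mu_i>ct-m$, we get $i=o(t)$. Thus $\xi$ has $o(t)$ parts and size $o(t^2)$.

Now $s_\gamma$ occurs in $s_{\gamma^-}h_\xi$, so $c_{\alpha\beta}^\gamma\leq\langle s_{\gamma^-},h_\xi^\perp(s_\alpha s_\beta)\rangle$. Each $h_k^\perp$ turns a product of two of these Schur functions into a sum of $\exp(O(t))$ such products. Hence there are $\alpha^-\subseteq\alpha$ and $\beta^-\subseteq\beta$ with $c_{\alpha^-\beta^-}^{\gamma^-}\geq\exp(-o(t^2))c_{\alpha\beta}^\gamma$. By~\eqref{equation:inclusion}, the pair $\bigl(\delta_m(\alpha^-,\beta^-),\delta_m+2\gamma^-\bigr)$ still has probability $\exp(-o(t^2))$. The partition $\delta_m+2\gamma^-$ has all the required properties.
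\end{proof}

\section{Threshold shape for composition factors of large Specht modules}\label{section:threshold}

The second moment argument above gives no useful rate. An exponential rate would follow from Markov's inequality if we could both add and remove variables in $s_\mu(t;\bx)$, but the dimension $s_\mu(t)$ has no variable to remove. We therefore start by growing a typical partition with a few variables.

\subsection{Growing a typical partition}

\begin{lemma}\label{lemma:growth}
Let $X\subseteq(0,x_0]$ be finite and let $0<\eta\leq1/(2|X|)$. Let $\bx$ consist of $\lfloor\eta t\rfloor$ copies of each element of $X$. There are a diagram $\Omega^\eta$ and $4$-balanced partitions $\kappa\subseteq\lambda$ such that:
\begin{enumerate}
\item $\kappa$ converges to $\Omega$, and $\kappa_1/t$ and $\kappa'_1/t$ tend to $2$,
\item $\lambda$ converges to $\Omega^\eta$, which is even, is non-decreasing on $[0,+\infty)$ and tends to $\Omega$ as $\eta\to0$,
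\item $s_{\lambda/\kappa}[\bx]\,s_\kappa(t)\geq\exp(-O(t))\,s_\lambda(t;\bx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $(\kappa,\lambda)$ with probability proportional to $s_\kappa(t)s_{\lambda/\kappa}[\bx]s_\lambda(t)$; this is a Schur process~\cite{OR}. By the skew Cauchy identity, the law of $\kappa$ is proportional to $s_\kappa(t)^2$. It is a Plancherel measure whose size is Poisson with mean $t^2$, so $(i)$ holds in probability.

The law of $\lambda$ is proportional to $s_\lambda(t;\bx)s_\lambda(t)$. By the Cauchy identity, $|\lambda|$ is Poisson with mean $O(t^2)$ and:
\begin{equation}\label{equation:mean}
\mathbb E\,\frac{(g^\perp s_\lambda)(t)}{s_\lambda(t)}=g(t;\bx),\qquad\text{for all }g\in\Lambda.
\end{equation}
If $\lambda_1\geq k$ then $s_\lambda$ occurs in $h_k\cdot h_k^\perp s_\lambda$, so for $g=h_k$ the ratio is at least $k!/t^k$. This is at least $1$ for $k\coloneqq\lceil4t\rceil$. Evaluating the generating series of the $h_k(t;\bx)$ at $4$, we get:
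\[
\mathbb P(\lambda_1\geq4t)\leq h_k(t;\bx)\leq4^{-k}\exp(4t)\prod_j\frac{1+4x_j}{1-4x_j}\leq4^{-4t}\exp(5t),
\]
which is exponentially small in $t$. The same holds for $\lambda'_1$ by symmetry.

We now argue as in Biane~\cite{Biane01}. Apply~\eqref{equation:mean} to $g=p_k$ and $g=p_k^2$. The partitions that are not $4$-balanced contribute a negligible amount, since $|\Ch_w(\lambda)|$ is bounded by a power of $|\lambda|$. By~\eqref{equation:Biane}, $R_{k+1}(\omega_{\lambda,t})$ tends in probability to the limit of $p_k(t;\bx)/t$. By compactness, $\lambda$ converges in probability to a diagram $\Omega^\eta\in\mathcal C_4$ with:
\[
K(z)=\frac1z+z+2\eta\sum_{x\in X}\frac{xz}{1-x^2z^2}.
\]
As $\eta\to0$ its cumulants tend to those of $\Omega$, so $\Omega^\eta\to\Omega$. The function $K$ is odd, so $\Omega^\eta$ is even. We have $K(G(u))=u$ on $\mathbb H$ and $K$ preserves the imaginary axis, so $\re G$ does not vanish on the open first quadrant. It is positive there, as we see near infinity. Hence $\varrho\leq\frac12$ on $(0,+\infty)$, that is, $\Omega^\eta$ is non-decreasing there.

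Finally, $s_{\lambda/\kappa}[\bx]s_\kappa(t)/s_\lambda(t;\bx)$ is the conditional probability of $\kappa$ given $\lambda$. There are at most $4^{4t}$ partitions that are $4$-balanced, so it is at least $4^{-5t}$ with probability tending to $1$. We can thus choose pairs that satisfy the three conditions together.
\end{proof}

\subsection{Tilting}

We measure the failure of a partition $\mu$, of any size, to dominate $\Omega_*$ by its \emph{deficit}:
\[
\df_t(\mu)\coloneqq\sup_{k\geq0}\Bigl(S_*(k/t)-\frac{\mu_1+\dots+\mu_k}{t^2}\Bigr).
\]
It is non-increasing for $\preceq$, it grows by at most $j/t^2$ when $j$ nodes are removed, and it tends to $0$ if $\mu$ converges to $\Omega_*$.

\begin{proposition}\label{proposition:key}
Let $\varepsilon>0$. There are $c>0$ and partitions $\kappa$ satisfying Lemma~\ref{lemma:growth}$(i)$ such that, over any field and for large $t$:
\[
\sum_{\df_t(\mu)\geq\varepsilon}d_{\kappa\mu}\dim D^\mu\leq\exp(-ct^2)f^\kappa.
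\]
\end{proposition}

\begin{proof}
We first choose the parameters. There are a non-empty finite set $X\subseteq(0,x_0]$ and $\theta>0$ such that, for large $t$, any $10$-balanced $2$-regular partition $\mu$ satisfies:
\begin{equation}\label{equation:test}
|\mu'_1/t-\ell|\leq\theta\ \text{ and }\ \max_{x\in X}|\Phi_\mu(x)-2x|\leq\theta\implies\df_t(\mu)<\varepsilon/2.
\end{equation}
Otherwise we could take counterexamples with $\theta\to0$, $t\to+\infty$ and $X$ increasing to a dense set. A subsequence would converge to an admissible diagram, hence to $\Omega_*$, and its deficit would tend to $0$.

Take $\eta>0$ so small that, with $\eta'\coloneqq(|X|+2)\eta$ and $\varpi\coloneqq\varpi(\eta')$:
\[
\eta'\leq\min\Bigl(\frac12,\frac\varepsilon{40}\Bigr),\qquad\varpi\leq\frac\theta{16|X|},\qquad|\Omega^\eta(0)-\ell|<\theta,\qquad\max_{x\in X}|\Phi_{\Omega^\eta}(x)-2x|<\frac\theta4.
\]
Put $M\coloneqq\lfloor\eta t\rfloor$. Let $\bx,\kappa,\lambda$ be given by Lemma~\ref{lemma:growth}, and let $\hl=\delta_m(\alpha,\beta)$ and $\bx_0$ be given by Lemma~\ref{lemma:separation}. Let $\by$ be the concatenation of $\bx$ and $\bx_0$.

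Define two linear forms on $\Lambda$ by:
\[
W(s_\nu)\coloneqq\frac{t^{|\nu|}}{|\nu|!}\sum_{\df_t(\mu)\geq\varepsilon}d_{\nu\mu}\dim D^\mu,\qquad
W'(s_\nu)\coloneqq\sum_\xi s_{\nu/\xi}[\by]\,W(s_\xi).
\]
We have to bound $W(s_\kappa)/s_\kappa(t)$. The form $W$ vanishes on $I$. The form $W'$ is the composition of $W$ with the automorphism $p_k\mapsto p_k+p_k[\by]$, which fixes the even power sums, so it also vanishes on $I$. Keeping only the term $\xi=\kappa$ and using Lemmas~\ref{lemma:separation}$(ii)$ and~\ref{lemma:growth}$(iii)$, we get:
\begin{equation}\label{equation:lower}
W'(s_{\hl})\geq s_{\hl/\lambda}[\bx_0]\,s_{\lambda/\kappa}[\bx]\,W(s_\kappa)\geq\exp(-o(t^2))\,s_\lambda(t;\bx)\,\frac{W(s_\kappa)}{s_\kappa(t)}.
\end{equation}

We now bound $W'(s_{\hl})$ from above. By~\eqref{equation:separated} it equals $\sum_\gamma c_{\alpha\beta}^\gamma W'(s_\mu)$, where $\mu\coloneqq\delta_m+2\gamma$. We always have $W'(s_\mu)\leq s_\mu(t;\by)$. Suppose that $\df_t(\mu)<\varepsilon/2$. If $s_{\mu/\xi}[\by]\neq0$ then $|\mu/\xi|\leq20\eta't^2$, so $\df_t(\xi)<\varepsilon$. The labels of the composition factors of $S^\xi$ dominate $\xi$, so $W(s_\xi)=0$. Hence $W'(s_\mu)=0$. By~\eqref{equation:test}, every $\gamma$ that contributes thus lies in one of the $2|X|$ sets:
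\[
\Gamma_x^\pm\coloneqq\bigl\{\gamma:\pm(\Phi_\mu(x)-2x)>\theta\bigr\},\qquad x\in X.
\]

Fix $x$ and a sign. Let $\by^+$ (resp.\ $\by^-$) be obtained from $\by$ by adding (resp.\ deleting) $M$ copies of $x$. Applying Lemma~\ref{lemma:many_variables} $M$ times, we get for $\gamma\in\Gamma_x^\pm$:
\[
\log\frac{s_\mu(t;\by^\pm)}{s_\mu(t;\by)}\geq Mt\,(\pm2x+\theta-\varpi),\qquad
\log\frac{s_{\hl}(t;\by^\pm)}{s_{\hl}(t;\by)}\leq Mt\Bigl(\pm2x+\frac\theta4+\varpi\Bigr).
\]
By~\eqref{equation:separated} we have $\sum_\gamma c_{\alpha\beta}^\gamma s_\mu(t;\by^\pm)=s_{\hl}(t;\by^\pm)$, and all the terms are non-negative. Hence the sum of $c_{\alpha\beta}^\gamma s_\mu(t;\by)$ over $\Gamma_x^\pm$ is at most $\exp(-Mt\theta/2)s_{\hl}(t;\by)$, and:
\begin{equation}\label{equation:upper}
W'(s_{\hl})\leq2|X|\exp(-Mt\theta/2)\,s_{\hl}(t;\by).
\end{equation}

The partitions $\lambda$ and $\hl$ have the same limit, so Lemmas~\ref{lemma:many_variables} and~\ref{lemma:separation}$(iii)$ give:
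\[
\log\frac{s_{\hl}(t;\by)}{s_\lambda(t;\bx)}\leq2|X|Mt\varpi+o(t^2)\leq\frac{Mt\theta}8+o(t^2).
\]
Together with~\eqref{equation:lower} and~\eqref{equation:upper}, this proves the result with $c\coloneqq\eta\theta/4$.
\end{proof}

\subsection{The threshold}

\begin{theorem}\label{theorem:threshold}
Let $\varepsilon>0$.
\begin{enumerate}
\item Over any field, $\df_{\sqrt n}(\mu)<\varepsilon$ with overwhelming probability under $\Pm$.
\item In characteristic $0$, we have:
\[
\Pm\Bigl(\|\tomega_\mu-\Omega_*\|_\infty\leq\varepsilon\text{ and }\mu_1\leq(c_*+\varepsilon)\sqrt n\Bigr)=\exp(-o(n)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $(i)$, let $c$ and $\kappa$ be given by Proposition~\ref{proposition:key} for $\varepsilon/2$. Take $t\coloneqq(1-\zeta)\sqrt n$, with $\zeta>0$ small. Since $S_*$ is non-decreasing and at most $1$, the inequality $\df_{\sqrt n}(\mu)\geq\varepsilon$ implies $\df_t(\mu)\geq\varepsilon/2$.

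As in~\cite{Rostam}, we compare $\Omega$ with a shrunken copy. At the scale $\sqrt n$, the rim of $\kappa$ tends to $(1-\zeta)\Omega(s/(1-\zeta))$, which is strictly below $\Omega(s)$ for $|s|<2$. Moreover this rim equals $|s|$ for $|s|\geq2-\zeta$ when $n$ is large. By Theorem~\ref{theorem:LSVK}, we thus have $\kappa\subseteq\lambda$ with overwhelming probability.

For such a $\lambda$, let $j\coloneqq n-|\kappa|\leq2\zeta n$ and choose $\xi$ such that $s_\lambda$ occurs in $s_\kappa s_\xi$. The composition factors of $S^\lambda$ are among those of the module induced from $S^\kappa\boxtimes S^\xi$. By~\eqref{equation:induction}, a factor with $\df_t\geq\varepsilon/2$ can only come from a factor of $S^\kappa$ with $\df_t\geq\varepsilon/2$. Hence:
\[
\sum_{\df_{\sqrt n}(\mu)\geq\varepsilon}\Pm(\lambda,\mu)\leq\frac{f^\lambda}{n!}\binom njf^\xi\exp(-ct^2)f^\kappa\leq\binom nj^{1/2}\exp(-ct^2).
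\]
The constant $c$ does not depend on $\zeta$. For $\zeta$ small enough, the sum over $\lambda$ is thus exponentially small.

For $(ii)$, take $t\coloneqq(1+\zeta)\sqrt n$. Let $\nu$ be the partition given by Proposition~\ref{proposition:existence}, with $\nu_1\leq(c_*+\zeta)t$. Its size $N$ is at least $n$ for large $n$. The regular module of $\He_N$ is induced from that of $\He_n$, and induction multiplies all dimensions by the same factor. By~\eqref{equation:induction} we get:
\[
\Pm(\mu\preceq\nu)\geq\Pm[N](\nu)=\exp(-o(n)).
\]
By $(i)$, the probability remains $\exp(-o(n))$ if we also require $\df_{\sqrt n}(\mu)<\zeta$. For such a $\mu$ we have $\mu_1\leq\nu_1$, and the rescaled partial sums of $\mu$ are within $O(\zeta)$ of $S_*$. These partial sums are concave, so as $\zeta\to0$ the rescaled rows tend to $r_*$ at its points of continuity, and the rim tends uniformly to $\Omega_*$. It suffices to take $\zeta$ small.
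\end{proof}

\subsection{The first row}

We complete the threshold with two upper bounds. They rest on the projective characters supported on hooks, which are among those computed in~\cite{JM}.

\begin{proposition}\label{proposition:upper}
Assume that $\F$ has characteristic $0$ and let $\lambda$ be a partition of $n\geq1$. Then $d_{\lambda\mu}\leq5^n$, and $d_{\lambda\mu}\neq0$ implies $\mu_1<\lambda_1+\lambda'_1$.
\end{proposition}

\begin{proof}
Let $q_k$ be twice the sum of the Schur functions of the hooks of size $k$. We first check that it is projective. If $m\geq w$, all partitions with core $\delta_m$ and weight $w$ are separated. By Theorem~\ref{theorem:BBS} for $\gamma=(w)$, the sum of the $s_{\delta_m((a),(b))}$ over $a+b=w$ is then projective. For $m\geq2$, each of these partitions has exactly $m$ removable nodes, all of residue $m-1$. Applying $\mathsf E_{m-1}^{(m)}$ therefore lowers $m$ by one. For $m=2$ we obtain the sum of the hooks of a given odd size with odd leg. One more step gives the sum of those with even leg. Applying $\mathsf E_0+\mathsf E_1$ to the latter gives the sum of all hooks of a given even size. Hence the $q_k$ and their products $q_\rho$ are projective.

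The class $[D^\mu]$ is the image of an element $\varphi\in\Lambda$ equal to $s_\mu$ plus more dominant terms. For indeterminates $\bx$, the function $\varphi[\bx]$ is thus the Schur $Q$-function $Q_\mu(\bx)$ plus a combination of $Q_\rho(\bx)$ with $\rho$ strict and more dominant~\cite[III.6 and III.8]{Macdonald}. Let $\rho\succeq\mu$ be maximal among the labels that occur. The coefficient of $\bx^\rho$ in $\varphi[\bx]$ is non-zero, and it equals $\langle q_\rho,\varphi\rangle$. Hence the character of $P^\mu$ occurs in $q_\rho$, so that $d_{\lambda\mu}\leq\langle q_\rho,s_\lambda\rangle$.

If this number is non-zero then $\lambda$ contains a hook of size $\rho_1\geq\mu_1$, which is the second assertion. The number is at most $s_\lambda[1^r]$, where $r\leq\sqrt{2n}$ is the length of $\rho$. By the Cauchy identity:
\[
\sum_\lambda s_\lambda[1^r]^2z^{|\lambda|}=\Bigl(\frac{1+z}{1-z}\Bigr)^{2r^2}.
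\]
Taking $z=\frac18$ gives $s_\lambda[1^r]^2\leq8^n(9/7)^{4n}\leq25^n$.
\end{proof}

With Theorem~\ref{theorem:away}, this shows that in characteristic $0$ both the typical and the largest decomposition numbers are $\exp(\Theta(n))$. We finish with the first row.

\begin{corollary}\label{corollary:first_row}
Let $e=2$.
\begin{enumerate}
\item Over any field, if $c<c_*$ then $\mu_1>c\sqrt n$ with overwhelming probability under $\Pm$.
\item In characteristic $0$, the probability $\Pm(\mu_1\leq c\sqrt n)$ is $\exp(-o(n))$ if $c>c_*$, and it tends to $1$ if $c>4$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:edge} we have $S_*(y)/y\to c_*$ as $y\to0$. If $c<c_*$, choose $y>0$ with $S_*(y)>cy$. Then $\mu_1\leq c\sqrt n$ implies $\df_{\sqrt n}(\mu)\geq S_*(y)-cy-o(1)$, and Theorem~\ref{theorem:threshold}$(i)$ applies. The case $c>c_*$ follows from Theorem~\ref{theorem:threshold}$(ii)$, and the case $c>4$ from Proposition~\ref{proposition:upper} and Theorem~\ref{theorem:LSVK}.
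\end{proof}

\end{document}
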